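\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{rema}[defi]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adeg}{adeg}

\begin{document}
\title{Sharp Bounds for the Nullstellensatz on Arbitrary Varieties}
\author{Claude}
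\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be an ideal in an excellent local ring containing a field. We show that the cycle obtained by cutting successively with generators of $I$ determines an explicit product of primes contained in $I$. For linear forms in a graded algebra, the exponents are the terms of Xie's multiplicity formula. We use this containment to determine the optimal exponent in the effective Nullstellensatz on an arbitrary projective variety, for any number of equations and in any characteristic. This removes the Cohen-Macaulay hypothesis from a theorem of Li, Meng, Su and Zhu, and the factor $2$ from Jelonek's bound for overdetermined systems. It also gives the optimal form of Koll\'ar's algebraic B\'ezout theorem for arbitrary ideals.
\end{abstract}

\section{Introduction.}

Let $R$ be a standard graded algebra of dimension $n+1\geq 2$ and multiplicity $D$ over a field $k$. Let $I$ be generated by nonzero forms $f_1,\ldots,f_m$ of degrees $d_1\geq\cdots\geq d_m\geq 1$. Our purpose is to find the least exponent $\nu$, depending only on these numbers, such that $(\sqrt I)^{\nu}\subseteq I$ whenever $R$ is a domain.

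This exponent governs the degrees in Hilbert's Nullstellensatz. Suppose $R$ is the coordinate ring of the projective closure of an affine variety $V$, and the $f_i$ come from polynomials with no common zero on $V$. The equation $y_0$ of the hyperplane at infinity then lies in $\sqrt I$. The relation $y_0^{\nu}\in I$ amounts to a B\'ezout identity $1=\sum g_if_i$ on $V$ with $\deg g_i+d_i\leq\nu$.

Throughout the paper we write
\begin{equation}\label{eq:nu}
N=d_m\prod_{i=1}^{\min\{m,n\}-1}d_i,\qquad
\nu_0=\max\Big\{DN,\ D+d_m-1+\sum_{i=1}^{\min\{m-1,n\}}(d_i-1)\Big\}.
\end{equation}
One has $\nu_0=DN$ if $m\leq n$, and also if $n\geq 2$ and $Dd_m\geq 2$. Standard examples show that no exponent below $\nu_0$ can work (Remark \ref{rem:sharp}).

Following Brownawell's singly exponential bound \cite{B}, Koll\'ar proved in 1988 that $\nu_0$ suffices when $R$ is a polynomial ring and $d_m\geq 3$ \cite[1.5]{K1}. Sombra obtained bounds for quadrics and for Cohen-Macaulay rings \cite{So}. In 2005, Jelonek treated arbitrary varieties \cite{J} (see also \cite{DKS}). For $m\leq n$ he reached the optimal bound $DN$. For $m>n$ his bound for the B\'ezout identity is $2DN-1$ \cite[Theorem 1.1]{J}. In 2026, Li, Meng, Su and Zhu closed the gap for Cohen-Macaulay rings:

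\begin{theo}\label{th:LMSZ}{\rm(\cite[Theorem 1.6]{LMSZ})}
If $R$ is a Cohen-Macaulay domain, then $(\sqrt I)^{\nu_0}\subseteq I$.
\end{theo}

Their proof rests on duality over a Cohen-Macaulay ring. In an arbitrary domain, even a principal ideal may have embedded components, and degrees of cycles do not measure them. The same difficulty arises when the hypersurfaces $f_i=0$ are replaced by arbitrary subschemes. For that problem Koll\'ar proved the following in 1999, where $\adeg$ denotes the arithmetic degree:

\begin{theo}\label{th:Kollar}{\rm(\cite[6.1]{K2})}
Let $I_1,\ldots,I_m$ be ideals of $k[y_1,\ldots,y_n]$. There are prime ideals $P_j\supseteq I_1+\cdots+I_m$ and natural numbers $a_j$ such that
$$\prod_jP_j^{a_j}\subseteq I_1+\cdots+I_m\qquad\mbox{and}\qquad \sum_ja_j\leq n\prod_i\adeg I_i.$$
\end{theo}

Here the factor $n$ comes from the Brian\c{c}on-Skoda theorem. Intersection theory places a product of primes in the integral closure of $I_1+\cdots+I_m$, and an $n$-th power is then taken to enter the ideal itself.

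Our starting point is a multiplicity formula of Xie \cite[Theorem 3.1]{X}, which grew out of the St\"uckrad-Vogel algorithm \cite{SV}. Suppose $I$ is generated by linear forms and $k$ is infinite. One cuts with general linear forms $x_1,x_2,\ldots$ of $I$, and at each step sets aside the components $q$ that contain $I$. No degree is lost in the process, so
\begin{equation}\label{eq:Xie}
e(R)=\sum_q c_q\,e(R/q),
\end{equation}
and Xie identifies the coefficients $c_q$ as local $j$-multiplicities. We show that this equality of numbers is accompanied by a containment of ideals,
\begin{equation}\label{eq:product}
\prod_q q^{\,c_q\,e(R/q)}\subseteq I.
\end{equation}
Theorem \ref{th:product} proves (\ref{eq:product}) for any sequence of elements in any excellent local ring containing a field. It involves no integral closure and no assumption on depth. The one deep result we quote is the existence of big Cohen-Macaulay algebras, due to Hochster and Huneke.

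In Theorem \ref{th:main} we prove that $(\sqrt I)^{\nu_0}\subseteq I$ for every standard graded domain $R$, and more generally for unmixed $R$ when $f_m$ is a non zerodivisor. This settles the question posed at the outset. In particular Jelonek's $2DN-1$ becomes the optimal $DN$ whenever $n\geq 2$ and $Dd_m\geq 2$. In Theorem \ref{th:bezout} we remove the factor $n$ from Theorem \ref{th:Kollar}, which is again optimal.

The paper has five sections. Section 2 sets up the cycles and proves a Cayley-Hamilton identity for several elements. Section 3 establishes (\ref{eq:product}) by degenerating the whole algorithm to a single hypersurface section. In Section 4 we combine (\ref{eq:product}) with a regularity estimate on curves to obtain the sharp exponent. Section 5 contains the applications to affine varieties, arbitrary ideals and ideal sheaves.

\section{Preliminaries.}

We begin with the cycles produced by successive cuts. Then we state the results of Hochster and Huneke that we need, and prove two lemmas.

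In this section and the next, $(R,\m)$ is either an excellent local ring containing a field, or a standard graded algebra over a field with its homogeneous maximal ideal. In the graded case elements, ideals and modules are taken to be homogeneous. We write $\lambda$ for length and $e(R)$ for the multiplicity with respect to $\m$. The {\it dimension} of a prime $q$ is $\dim R/q$. We call $R$ {\it unmixed} if all its associated primes have the same dimension. For a finitely generated algebra over a field, this means that it is torsion-free over a Noether normalization. In particular the property survives field extensions and tensor products over the field.

\begin{defi}\label{def:cycle}
\em A {\it cycle} is a finite sum $Z=\sum c_q[q]$ of primes of $R$ with positive integer coefficients. These primes are its {\it components}, and $\deg Z=\sum c_q\,e(R/q)$. Set
$$[R]=\sum_{q\in\Ass(R)}\lambda(H^0_{q}(R_q))\,[q].$$
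For a finite module $M$ with $\dim M\leq d$, set $[M]_d=\sum\lambda(M_q)[q]$, summed over the primes of dimension $d$ in its support. For $x\in\m$ define $x\cdot[q]=[q]$ if $x\in q$, and
$$x\cdot[q]=\sum_{p\in\Min(q+xR)}\lambda\big(R_p/(q+xR)_p\big)\,[p]\qquad\mbox{if } x\notin q.$$
Extend this operation to all cycles by linearity.
\end{defi}

This is the St\"uckrad-Vogel algorithm in the form used by Tworzewski \cite{T} and Koll\'ar \cite[2.2]{K2}. The number $\deg[R]$ is the arithmetic degree of $R$. It equals $e(R)$ when $R$ is unmixed. The following properties are well known.

\begin{lemm}\label{lem:cycles}
Let $x,x_1,\ldots,x_s\in\m$.
\begin{enumerate}
\item[$($a$)$] The union of the $V(q)$, over the components $q$ of $x_s\cdots x_1\cdot[R]$, is $V(x_1,\ldots,x_s)$.
\item[$($b$)$] Let $R$ be graded and $\deg x=\delta$. If $Z'$ is the part of $Z$ whose components contain $x$, then $\deg(x\cdot Z)=\delta\deg Z-(\delta-1)\deg Z'$.
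\item[$($c$)$] If $\dim M\leq d$ and $x$ is a non zerodivisor on $M$, then $[M/xM]_{d-1}=x\cdot[M]_d$.
\item[$($d$)$] If $[R]=\sum c_q[q]$, then $\prod q^{c_q}=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) follows by induction on $s$. Part (b) holds because $e(R/(q+xR))=\delta\,e(R/q)$ for $x\notin q$.

(c) Both sides involve only primes of dimension $d-1$ in the support of $M/xM$, since $R$ is catenary. At such a prime $p$, the module $M_p$ has dimension one and $\lambda(M_p/xM_p)$ is its multiplicity with respect to $x$. Now use the associativity formula.

(d) Number the associated primes $q_1,\ldots,q_r$ so that $q_i\subseteq q_j$ implies $i\leq j$. Let $\mathfrak{a}_i$ be the product of the first $i$ factors. If $\Ass(\mathfrak{a}_{i-1})\subseteq\{q_i,\ldots,q_r\}$, then $(\mathfrak{a}_{i-1})_{q_i}\subseteq H^0_{q_i}(R_{q_i})$. Hence $(\mathfrak{a}_i)_{q_i}=0$ and $\Ass(\mathfrak{a}_i)\subseteq\{q_{i+1},\ldots,q_r\}$. By induction $\mathfrak{a}_r=0$.
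\end{proof}

For a domain $T$, let $T^+$ be its integral closure in an algebraic closure of $\Quot(T)$. An algebra over a local ring is {\it big Cohen-Macaulay} if every system of parameters is a regular sequence on it. Over a regular local ring such an algebra is faithfully flat \cite[6.7]{HH1}.

\begin{theo}\label{th:HH}{\rm(Hochster and Huneke)}
\begin{enumerate}
\item[$($a$)$] {\rm(\cite[5.15 and 6.7]{HH1})} If $T$ is an excellent regular domain of prime characteristic, then $T^+$ is faithfully flat over $T$.
\item[$($b$)$] {\rm(\cite[3.9]{HH2})} Every local homomorphism $T'\to T''$ of complete local domains containing a field extends to a homomorphism $\mathcal{B}\to\mathcal{C}$, where $\mathcal{B}$ and $\mathcal{C}$ are suitable big Cohen-Macaulay algebras over $T'$ and $T''$ respectively.
\end{enumerate}
\end{theo}

The next lemma is a Cayley-Hamilton identity in which a different element may be placed in each factor.

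\begin{lemm}\label{lem:CH}
Let $T$ be a Noetherian normal domain and $A$ a module-finite torsion-free $T$-algebra of rank $E$. There are $T$-algebra homomorphisms $\sigma_1,\ldots,\sigma_E:A\to T^+$, not necessarily distinct, with the following properties.
\begin{enumerate}
\item[$($a$)$] For $a\in A$, the characteristic polynomial of $a$ on $A\otimes_T\Quot(T)$ is $\prod_j(X-\sigma_j(a))$. It lies in $T[X]$.
\item[$($b$)$] Let $T'\subseteq T^+$ be generated by the images of the $\sigma_j$, and let $\mathcal{B}$ be a $T'$-algebra that is flat over $T$. Then for all $a_1,\ldots,a_E\in A$,
$$\prod_{j=1}^E\big(a_j\otimes1-1\otimes\sigma_j(a_j)\big)=0\quad\mbox{in } A\otimes_T\mathcal{B}.$$
\end{enumerate}
\end{lemm}

\begin{proof}
Let $L=\Quot(T^+)$, and take a composition series of $A\otimes_TL$ as a module over itself. It has $E$ factors, each of dimension one over $L$. The ring $A$ acts on the $j$-th factor through a homomorphism $\sigma_j:A\to L$, whose image is integral over $T$. This gives (a), as $T$ is normal.

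The $j$-th term of the product in (b) annihilates the $j$-th factor. So the product vanishes in $A\otimes_TL$, and hence in $A\otimes_T\Quot(T')$. It is therefore a $T$-torsion element of $A\otimes_TT'$. Since $A$ embeds in $T^E$ and $\mathcal{B}$ is flat, $A\otimes_T\mathcal{B}$ embeds in $\mathcal{B}^E$ and has no $T$-torsion.
\end{proof}

\begin{rema}
\em Integral equations of a single element over a Noether normalization were used by Vasconcelos to bound reduction numbers \cite{V}, and they are central to \cite{J}. Products with a different element in each factor occur in the Fogarty-Benson proof of Noether's bound in invariant theory \cite{F}. In our setting Theorem \ref{th:HH} takes the place of averaging over a group.
\end{rema}

Finally, let $S$ be a standard graded polynomial ring over a field, with homogeneous maximal ideal $\m$. The regularity $\reg M$ of a finite graded $S$-module is the largest $a+j$ with $H^a_{\m}(M)_j\neq0$. We will use a standard estimate (compare \cite[1.6]{GLP}).

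\begin{lemm}\label{lem:reg}
Let $0\to F_r\to\cdots\to F_0\to0$ be a complex of finite graded $S$-modules whose homology modules satisfy $\dim H_i\leq1$ for $i\geq1$. Then $\reg H_0\leq\max_i\{\reg F_i-i\}$.
\end{lemm}

\begin{proof}
Consider the two spectral sequences for the local hypercohomology of the complex. Since $H^a_{\m}(H_i)=0$ for $a\geq2$ and $i\geq1$, the first shows that $H^a_{\m}(H_0)$ is a subquotient of the $a$-th hypercohomology module. By the second, that module is filtered by subquotients of the $H^{a+i}_{\m}(F_i)$.
\end{proof}

\section{Products of primes in a local or graded ring.}

The aim of this section is the containment (\ref{eq:product}). We first prove it for a single element of a domain.

\begin{prop}\label{prop:principal}
Let $A$ be an excellent local domain containing a field, with infinite residue field. Let $t\neq0$ be an element of its maximal ideal. For $P\in\Min(tA)$ set $\rho_P=\lambda(A_P/tA_P)\,e(A/P)$. Then
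$$\prod_{P\in\Min(tA)}P^{\rho_P}\subseteq tA.$$
\end{prop}

\begin{proof}
By excellence, $\widehat A$ and the rings $\widehat A/P\widehat A$ are reduced and equidimensional. The minimal primes of $t\widehat A$ are the minimal primes $P'$ of the ideals $P\widehat A$. By flatness and the associativity formula, $\rho_P$ is the sum of the $\rho_{P'}$ with $P'$ lying over $P$. Since $t\widehat A\cap A=tA$, we may replace $A$ by $\widehat A$. Thus $A$ is now complete, reduced and equidimensional, say of dimension $d+1$, and $t$ is a non zerodivisor.

Choose a coefficient field $k$, and elements $u_1,\ldots,u_d$ whose images generate a reduction of the maximal ideal of $A/tA$. Then $A$ is finite and torsion-free over $T=k[[t,u_1,\ldots,u_d]]$. Let $E$, $\sigma_j$ and $T'$ be as in Lemma \ref{lem:CH}. The ring $T'$ is a complete local domain, finite over $T$. Choose a prime $Q$ of $T'$ lying over $tT$ and set $P_j=\sigma_j^{-1}(Q)$. The primes of $A$ lying over $tT$ are exactly the minimal primes of $tA$, so each $P_j$ is one of them.

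We claim that each $P\in\Min(tA)$ occurs exactly $\rho_P$ times among $P_1,\ldots,P_E$. Let $\kappa=\Quot(T/tT)$. Then $A\otimes_T\kappa$ is the product of the rings $A_P/tA_P$. By the choice of the $u_i$, the rank of $A/P$ over $T/tT$ is $e(A/P)$. Hence $\dim_{\kappa}A_P/tA_P=\rho_P$. Pick $a\in P$ outside the other minimal primes of $tA$. Then $0$ is a root of multiplicity $\rho_P$ of the characteristic polynomial of $a$ on $A\otimes_T\kappa$. Since $A$ becomes free over the discrete valuation ring $T_{tT}$, this polynomial is the reduction of $\prod_j(X-\sigma_j(a))$ modulo $Q$. So there are exactly $\rho_P$ indices $j$ with $a\in P_j$, that is, with $P_j=P$. This proves the claim.

It remains to show that $a_1\cdots a_E\in tA$ whenever $a_j\in P_j$. Extend $T'\to T'/Q$ to $\mathcal{B}\to\mathcal{C}$ by Theorem \ref{th:HH}(b). Then $\mathcal{B}$ is flat over $T$, and $\mathcal{C}$ is faithfully flat over $T/tT$. Map the identity of Lemma \ref{lem:CH}(b) to
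$$A\otimes_T\mathcal{C}=(A/tA)\otimes_{T/tT}\mathcal{C}.$$
Each $\sigma_j(a_j)$ lies in $Q$ and so vanishes in $\mathcal{C}$. Therefore $a_1\cdots a_E\otimes1=0$, and faithful flatness gives $a_1\cdots a_E\in tA$.
\end{proof}

To pass to several elements, we need a degeneration in which the components of $x_s\cdots x_1\cdot[R]$ all acquire the same dimension. It is an iterated deformation to the normal cone. The link between normal cones and the St\"uckrad-Vogel algorithm goes back to van Gastel \cite{vG}.

Let $R$ be a local domain of dimension $d$, let $x_1,\ldots,x_s\in\m$, and write $Z_i=x_i\cdots x_1\cdot[R]$. Set $S=R[z_1,\ldots,z_s]$ and $\fM=(\m,z_1,\ldots,z_s)S$. Dimensions and cycles of $S$-modules will be computed after localizing at $\fM$. Let
$$\fb_0=(z_1-x_1,\ldots,z_s-x_s)S,$$
and let $\fb_i$ be generated by the parts of lowest $z_i$-degree of the elements of $\fb_{i-1}$. For a prime $q$ of $R$ and a subset $F\subseteq\{1,\ldots,i\}$, put
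$$P_i(q,F)=qS+(z_j\,|\,j\in F)S+(z_j-x_j\,|\,j>i)S.$$
The quotient of $S$ by this ideal is the polynomial ring $(R/q)[z_j\,|\,j\leq i,\ j\notin F]$.

\begin{lemm}\label{lem:degeneration}
For $0\leq i\leq s$ the following hold.
\begin{enumerate}
\item[$($a$)$] One has $\dim S/\fb_i\leq d$, and there are integers $c_i(q,F)\geq0$ such that
$$[S/\fb_i]_d=\sum_{q,F}c_i(q,F)\,[P_i(q,F)]\qquad\mbox{and}\qquad Z_i=\sum_{q,F}c_i(q,F)\,[q].$$
\item[$($b$)$] The ideal $\fb_i$ is homogeneous for the $\mathbb{Z}^i$-grading by the degrees in $z_1,\ldots,z_i$. Each of its nonzero homogeneous elements is the lexicographically lowest homogeneous part of an element of $\fb_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Both statements are clear for $i=0$. We use induction on $i$.

(a) Write $z=z_i$ and $M=S/\fb_{i-1}$. Let $M'$ be the submodule of elements killed by a power of $z$, and let $M''=M/M'$. Then $S/\fb_i=\gr_z(M)$. Since $z$ is a non zerodivisor on $M''$, we have $M'\cap z^jM=z^jM'$. This gives an exact sequence of $S$-modules
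$$0\to\gr_z(M')\to S/\fb_i\to(M''/zM'')[z]\to0.$$

The modules $\gr_z(M')$ and $M'$ have finite filtrations with the same factors $z^jM'/z^{j+1}M'$. Hence $\dim\gr_z(M')\leq d$, and $[\gr_z(M')]_d$ is the part of $[M]_d$ whose components contain $z$. Now $z\in P_{i-1}(q,F)$ if and only if $x_i\in q$. In that case $P_{i-1}(q,F)=P_i(q,F\cup\{i\})$, while $x_i\cdot[q]=[q]$.

The other components of $[M]_d$ form $[M'']_d$. We have $\dim M''/zM''\leq d-1$, and $[M''/zM'']_{d-1}=z\cdot[M'']_d$ by Lemma \ref{lem:cycles}(c). If $x_i\notin q$, then
$$S/(P_{i-1}(q,F)+zS)=\big(R/(q+x_iR)\big)[z_j\,|\,j<i,\ j\notin F].$$
Write $x_i\cdot[q]=\sum_pb_p[p]$. Cutting with $z$ and then adjoining $z$ as a variable thus turns $[P_{i-1}(q,F)]$ into $\sum_pb_p[P_i(p,F)]$. Adding the two contributions proves (a).

(b) Homogeneity is inherited from $\fb_{i-1}$. Let $0\neq g\in\fb_i$ be homogeneous, of degree $\alpha$ in $z_1,\ldots,z_{i-1}$. Then $g$ is the part of lowest $z_i$-degree of some $g'\in\fb_{i-1}$. This remains true if $g'$ is replaced by its homogeneous part of degree $\alpha$. Apply the induction hypothesis to that part.
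\end{proof}

\begin{theo}\label{th:product}
Let $(R,\m)$ be an excellent local ring containing a field, or a standard graded algebra over a field. Let $x_1,\ldots,x_s\in\m$, homogeneous in the graded case, and write $x_s\cdots x_1\cdot[R]=\sum c_q[q]$. Then
$$\prod_q q^{\,c_q\,e(R/q)}\subseteq(x_1,\ldots,x_s)R.$$
\end{theo}

\begin{proof}
Set $I=(x_1,\ldots,x_s)R$. A containment of homogeneous ideals can be checked at $\m$, so we may assume $R$ is local. The faithfully flat extension $R\to R[X]_{\m R[X]}$ preserves primes, lengths and multiplicities, so we may assume the residue field is infinite. We may also assume that $R$ is a domain. Indeed, write $[R]=\sum b_p[p]$, and let $\mathfrak{a}_p$ be the product attached to $x_s\cdots x_1\cdot[p]$. The case of domains gives $\mathfrak{a}_p\subseteq I+p$. By Lemma \ref{lem:cycles}(d) it follows that $\prod\mathfrak{a}_p^{b_p}\subseteq I+\prod p^{b_p}=I$.

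We now use the notation of Lemma \ref{lem:degeneration}. By part (b), $\fb_s$ is generated by the lexicographically lowest terms of finitely many polynomials $f\in\fb_0$. Choose positive integers $w_1\gg\cdots\gg w_s$ so that, when $z_i$ has weight $w_i$, each of these terms is the unique term of least weight in its polynomial. Let
$$A=R[t,\,x_1t^{-w_1},\ldots,x_st^{-w_s}]\subseteq R[t,t^{-1}].$$
Sending $z_i$ to $x_it^{-w_i}$ defines a surjection $S\to A/tA$. Its kernel contains $\fb_s$. To see this, let $f$ be one of the chosen polynomials, with least weight $w$. The relation $t^{-w}f(x_1,\ldots,x_s)=0$ shows that the lowest term of $f$ maps into $tA$.

In an element of $A$, the coefficients of the negative powers of $t$ lie in $I$. So taking the coefficient of $t^0$ modulo $I$ is an $R$-algebra homomorphism $\varepsilon:A\to R/I$. It kills $t$ and each $x_it^{-w_i}$. Let $\n=\varepsilon^{-1}(\m/I)$. Then $A_{\n}$ is an excellent local domain, and $\dim A_{\n}=d+1$ by the dimension formula. Hence all minimal primes of $tA_{\n}$ have dimension $d$.

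The ring $A_{\n}/tA_{\n}$ is a quotient of $(S/\fb_s)_{\fM}$. By Lemma \ref{lem:degeneration}(a), each of its minimal primes is the image of some $P_s(q,F)$, and its length at that prime is at most $c_s(q,F)$. Moreover $q\subseteq P_s(q,F)$, and $(S/P_s(q,F))_{\fM}$ has multiplicity $e(R/q)$. Since $c_q=\sum_Fc_s(q,F)$, Proposition \ref{prop:principal} yields
$$\prod_q q^{\,c_q\,e(R/q)}\subseteq tA_{\n}.$$
Finally $\varepsilon$ extends to $A_{\n}$ and kills $t$, so $tA_{\n}\cap R\subseteq I$.
\end{proof}

\begin{rema}
\em For intersections of cycles in affine space, Koll\'ar showed that such a product lies in the integral closure of the ideal \cite[4.12 and 5.5]{K2}, using a theorem of Amoroso. A metric counterpart is due to Cygan \cite{C}. Products of primes that lie in the ideal itself are obtained for Cohen-Macaulay projective schemes in \cite[Theorem 1.2]{LMSZ}. For general $R$ the factors $e(R/q)$ cannot be omitted, as the example at the end of Section 5 shows.
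\end{rema}

Specializing to general linear forms gives the statement announced in the introduction.

\begin{coro}\label{cor:Xie}
Let $R$ be an unmixed standard graded algebra of dimension $d$ over an infinite field. Let $I$ be an ideal of analytic spread $s$ generated by linear forms, and let $x_1,\ldots,x_s$ be general linear forms in $I$. Put $J_i=(x_1,\ldots,x_i)R:I^{\infty}$ and $J_{-1}=0$. Let $\fQ_i$ be the set of minimal primes of $J_{i-1}+I$ of dimension $d-i$. Set $c_q=\lambda(R_q)$ for $q\in\fQ_0$, and $c_q=\lambda(R_q/(J_{i-1}+x_iR)_q)$ for $q\in\fQ_i$ with $i\geq1$. Then
$$\prod_{i=0}^{s}\prod_{q\in\fQ_i}q^{\,c_q\,e(R/q)}\subseteq(x_1,\ldots,x_s)R,$$
and the exponents add up to $e(R)$.
\end{coro}

\begin{proof}
The element $x_i$ is a non zerodivisor on $R/J_{i-1}$. By Lemma \ref{lem:cycles}(c) and induction, the components of $x_i\cdots x_1\cdot[R]$ not containing $I$ form $[R/J_i]_{d-i}$. The others form $\sum c_q[q]$, summed over $\fQ_0\cup\cdots\cup\fQ_i$. Since $x_1,\ldots,x_s$ generate a reduction of $I$, we have $J_s=R$. Now apply Theorem \ref{th:product} and Lemma \ref{lem:cycles}(b).
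\end{proof}

By \cite[Equation (5)]{X}, one has $c_q=j_1(I_q/(x_1,\ldots,x_{i-1})R_q)$ for $q\in\fQ_i$ and $i\geq1$. So these exponents are precisely the terms of Xie's formula (\ref{eq:Xie}).

\section{The sharp exponent for a graded algebra.}

We now turn to the exponent $\nu_0$. If the first $n$ cuts meet improperly, Lemma \ref{lem:cycles}(b) shows that the cycle has degree below the B\'ezout number, and the difference will pay for one more equation. If they meet properly there is no such margin. We deal with that case first.

\begin{prop}\label{prop:proper}
Let $R$ be an unmixed standard graded algebra of dimension $n+1\geq2$ over an algebraically closed field $k$. Let $H=(h_1,\ldots,h_{n+1})R$, where $h_i$ is a form of degree $\delta_i\geq1$ and $h_1,\ldots,h_n$ are part of a system of parameters. Set $E=e(R)\,\delta_1\cdots\delta_{n-1}$. Then
$$(\sqrt H)^{\nu}\subseteq H\qquad\mbox{for}\quad\nu=\max\{E\delta_n,\ E+\delta_n+\delta_{n+1}-2\}.$$
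\end{prop}

\begin{proof}
Let $g$ be a product of $\nu$ forms in $\sqrt H$. We must show that $g\in H$.

\smallskip
{\it Step 1: reduction to prime characteristic.} Suppose ${\rm char}\,k=0$ and $g\notin H$. Embed $R$ in a finite free module over a linear Noether normalization. This embedding, the forms involved, and equations placing a power of each factor of $g$ in $H$ are all defined over a finitely generated $\mathbb{Z}$-algebra $\Lambda\subseteq k$. By generic freeness we may assume that the models of $R$, $R/(h_1,\ldots,h_n)$, $R/H$, $R/(H,g)$ and of the cokernel of the embedding are free over $\Lambda$. Pass to the algebraic closure of a finite residue field of $\Lambda$. The four Hilbert functions are unchanged, and the embedding stays injective. So we obtain a counterexample in prime characteristic. From now on we assume ${\rm char}\,k=p>0$.

\smallskip
{\it Step 2: the Cayley-Hamilton identity on a curve.} Consider the curve $Y=\Proj(R/(h_1,\ldots,h_{n-1}))$ and its finite subset $\Sigma=V(H)$. Let $y_0,\ldots,y_u$ be a general basis of $R_1$. Then $y_0,y_1$ have no common zero on $Y$, and $y_0$ has no zero on $\Sigma$. Furthermore, for each $\xi\in\Sigma$ the function
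$$x_{\xi}=y_1/y_0-(y_1/y_0)(\xi)$$
generates a reduction of the maximal ideal of $\mathcal{O}_{Y,\xi}$. Present $R$ as a quotient of the polynomial ring $S=k[y_0,\ldots,y_u]$. We lift the $h_i$ and the factors of $g$ to forms in $S$, and write $\m$ for the homogeneous maximal ideal of $S$.

The ring $R$ is finite and torsion-free over $T=k[y_0,y_1,h_1,\ldots,h_{n-1}]$. Comparing Hilbert series shows that its rank is $E$. Let $T_0=T/(h_1,\ldots,h_{n-1})=k[y_0,y_1]$, and extend $T\to T_0$ to $T^+\to T_0^+$. Composing with the maps $\sigma_j$ of Lemma \ref{lem:CH} gives $T_0$-algebra homomorphisms
$$\tau_j:S\to R/(h_1,\ldots,h_{n-1})\to T_0^+,\qquad1\leq j\leq E.$$
By Theorem \ref{th:HH}(a), Lemma \ref{lem:CH}(b) applies with $\mathcal{B}=T^+$. Hence for all $a_1,\ldots,a_E\in S$,
\begin{equation}\label{eq:CH}
\prod_{j=1}^E\big(a_j\otimes1-1\otimes\tau_j(a_j)\big)=0\quad\mbox{in }\big(R/(h_1,\ldots,h_{n-1})\big)\otimes_{T_0}T_0^+.
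\end{equation}
The image of $\tau_j$ has dimension two, so $\tau_j(h_n)\neq0$. Also $\prod_j\tau_j(h_n)\in T_0$ by Lemma \ref{lem:CH}(a).

\smallskip
{\it Step 3: an auxiliary module.} Each $\tau_j(y_i)$ satisfies a homogeneous monic equation over $T_0$. Thus $\tau_j(y_i)/y_0$ is algebraic over $k(y_1/y_0)$. Fix fourth roots $v_0,v_1\in T_0^+$ of $y_0,y_1$. Let $L$ be the finite extension of $k(y_1/y_0)$ generated by $v_1/v_0$ and all $\tau_j(y_i)/y_0$. Grade the polynomial ring $L[v_0]$ by $\deg v_0=1/4$, and let $C'$ be the integral closure of $T_0$ in it. Then $C'$ is a graded normal domain of dimension two, finite over $T_0$. In particular it is Cohen-Macaulay.

Let $C=(C')^{1/p^a}\subseteq T_0^+$, with its natural grading by rational numbers. It is finite over $T_0$, and the Frobenius isomorphism $C\to C'$ multiplies degrees by $p^a$. Since $H^2_{(y_0,y_1)}(C')$ vanishes in large degrees, we can choose $a$ so that
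$$H^2_{(y_0,y_1)}(C)_r=0\quad\mbox{for all } r\geq1/2.$$
Set
$$B=\bigoplus_{i\in\mathbb{Z}}C_i,\qquad W=\bigoplus_{i\in\mathbb{Z}}W_i\ \mbox{ with }\ W_i=C_{i+3/2},\qquad w=v_0^3v_1^3\in W_0.$$
Then $B$ is a graded normal domain, each $\tau_j$ is a graded map $S\to B$, and $W$ is a graded $B$-module. As a direct summand of $C$, the module $W$ is free over $T_0$. Its second local cohomology vanishes in degrees $\geq-1$, so it has a basis in degrees $\leq0$.

Let $S'=S\otimes_{T_0}B=B[y_2,\ldots,y_u]$ and $M=S\otimes_{T_0}W$. Then $M$ is a graded $S'$-module, finite and free over $S$, with $\reg M\leq0$. All regularities are taken over $S$. Define ideals of $S'$ by
$$K_j=(y_i-\tau_j(y_i)\,|\,2\leq i\leq u)S',\qquad\fc=K_1\cdots K_E+(h_n,h_{n+1})S'.$$
Thus $K_j$ is the kernel of the $B$-algebra map $S'\to B$ extending $\tau_j$.

\smallskip
{\it Step 4: one has $\reg(M/\fc M)<\nu$.} We first show that $\reg(K_1\cdots K_EM)\leq E$. Collect equal factors into powers, and multiply by one power $K^c$ at a time. Let $M'$ be the product of $M$ with the powers already used. It suffices to prove that $\reg(K^cM')\leq\reg M'+c$.

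The given generators of $K$ can be taken as the variables of the polynomial ring $S'$ over $B$. Hence $S'/K^c$ has a free resolution $G_{\bullet}$ with $G_0=S'$ and with $G_i$ generated in degree $c+i-1$ for $i\geq1$. The complex $G_{\bullet}\otimes_{S'}M$ is acyclic, because $M$ is the module of polynomials in these variables with coefficients in $W$. Now $M'$ agrees with $M$ away from the sets $V(K')$, where $K'\neq K$ runs through the ideals already used. So the higher homology of $G_{\bullet}\otimes_{S'}M'$ is supported on the sets $V(K+K')$. These have dimension at most one, since $S'/(K+K')$ is a proper quotient of the domain $B$. Lemma \ref{lem:reg} gives $\reg(M'/K^cM')\leq\reg M'+c-1$, and therefore $\reg(K^cM')\leq\reg M'+c$.

It follows that $U=M/K_1\cdots K_EM$ has regularity at most $E-1$. Since $\tau_j(h_n)\neq0$ for all $j$, the Koszul homology of $h_n,h_{n+1}$ on $U$ has dimension at most one. A second use of Lemma \ref{lem:reg} gives
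$$\reg(M/\fc M)\leq(E-1)+(\delta_n-1)+(\delta_{n+1}-1)<\nu.$$

\smallskip
{\it Step 5: a power of $\m$ multiplies $g$ into $\fc$.} Every point of $\Proj(S'/\fc)$ lies on some $V(K_j)$, and so lies over a point of $\Sigma$. In particular $y_0$ does not vanish there. Hence it is enough to set $y_0=1$ and to prove that $g\in\fc\mathcal{O}$, where $\mathcal{O}$ is the local ring of $\Proj(S')$ at such a point.

Let $\xi\in\Sigma$ be the image of this point, and write $x=x_{\xi}$. Let $\n$ be the ideal of $\mathcal{O}$ generated by the ideal of $\xi$, so that $g\in\n^{\nu}$. The ring $\mathcal{O}$ is a localization of $V[y_2,\ldots,y_u]$, where $V$ is the local ring of a closed point on the normal curve $\Proj(B)$. Normalize the valuation of $V$ by $\ord x=1$. Renumber so that $K_j\mathcal{O}$ is a proper ideal exactly for $j\leq c$.

For $j\leq c$ we have $\mathcal{O}/K_j\mathcal{O}=V$, and $\tau_j$ induces a local homomorphism $\mathcal{O}_{Y,\xi}\to V$. Since $x$ generates a reduction of the maximal ideal of $\mathcal{O}_{Y,\xi}$, that ideal is mapped into $xV$. So $\tau_j(y_i)-y_i(\xi)\in xV$ for all $i$, and $\tau_j(h_n)\in xV$. Consequently
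$$\n=x\mathcal{O}+K_j\mathcal{O}\qquad\mbox{and}\qquad\mu_j:=\ord\tau_j(h_n)\geq1\qquad\mbox{for } j\leq c.$$
The product $\prod_{j=1}^E\tau_j(h_n)$ is a nonzero form of degree $E\delta_n$ in $y_0,y_1$. Thus
$$c\leq\mu_1+\cdots+\mu_c\leq E\delta_n\leq\nu.$$
Using $\n^r=x^r\mathcal{O}+K_j\n^{r-1}$ for $j=1,\ldots,c$ in turn, we get
$$\n^{\nu}\subseteq\sum_{i=0}^{c-1}x^{\nu-i}K_1\cdots K_i\mathcal{O}+K_1\cdots K_c\mathcal{O}.$$
Now $\nu-i\geq\mu_{i+1}+\cdots+\mu_c$. So $x^{\nu-i}$ is a multiple in $V$ of $\tau_{i+1}(h_n)\cdots\tau_c(h_n)$. Since $\tau_j(h_n)\in K_j\mathcal{O}+h_n\mathcal{O}$, every summand lies in $K_1\cdots K_c\mathcal{O}+h_n\mathcal{O}\subseteq\fc\mathcal{O}$.

\smallskip
{\it Step 6: conclusion.} By Step 5, the class of $g\otimes w$ lies in $H^0_{\m}(M/\fc M)$. Its degree is $\deg g\geq\nu$, so it vanishes by Step 4. By Equation (\ref{eq:CH}), the natural map $M\to(R/H)\otimes_{T_0}T_0^+$ kills $\fc M$. Hence $g\otimes w=0$ in $(R/H)\otimes_{T_0}T_0^+$. By Theorem \ref{th:HH}(a), $T_0^+$ is faithfully flat over $k[v_0,v_1]$. So $g\otimes w=0$ already in $(R/H)\otimes_{T_0}k[v_0,v_1]$. But $w$ belongs to a basis of $k[v_0,v_1]$ over $T_0$. Therefore $g\in H$.
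\end{proof}

\begin{rema}
\em Step 4 is modelled on the theorem of Conca and Herzog that products of ideals of linear forms have linear resolutions \cite{CH}. Step 3 uses Frobenius roots to produce a module of small regularity, in the spirit of \cite{M}. The regularity of $R$ itself plays no role.
\end{rema}

We can now prove the main result.

\begin{theo}\label{th:main}
Let $R$ be an unmixed standard graded algebra of dimension $n+1\geq2$ and multiplicity $D$ over a field $k$. Let $I=(f_1,\ldots,f_m)R$, where the $f_i$ are forms of degrees $d_1\geq\cdots\geq d_m\geq1$ and $f_m$ is a non zerodivisor. Then, with $\nu_0$ as in {\rm(\ref{eq:nu})},
$$(\sqrt I)^{\nu_0}\subseteq I.$$
In particular this holds for nonzero forms in any standard graded domain.
\end{theo}

\begin{proof}
By faithful flatness we may assume $k$ is algebraically closed. By Lemma \ref{lem:cycles}, the cycle $f_m\cdots f_1\cdot[R]$ has degree at most $Dd_1\cdots d_m$, and all its components contain $\sqrt I$. If $m\leq n$, we are done by Theorem \ref{th:product}. So let $m>n$.

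Set $h_1=f_m$, and for $1\leq i\leq n$ let
$$h_{i+1}=f_i+\sum_{j>i}a_{ij}f_j,\qquad a_{ij}\in R_{d_i-d_j}.$$
We choose the $a_{ij}$ so that $h_{i+1}$ avoids every minimal prime $q$ of $(h_1,\ldots,h_i)R$ with $I\nsubseteq q$. This is possible. Indeed $I=(h_2,\ldots,h_i,f_i,\ldots,f_m)R$, so $f_j\notin q$ for some $j\geq i$. As $q\neq\m$, the tuples $(a_{ij})_j$ with $h_{i+1}\in q$ lie in a proper affine subspace.

By induction, every minimal prime of $(h_1,\ldots,h_i)R$ not containing $I$ has dimension $n+1-i$. In particular $H=(h_1,\ldots,h_{n+1})R$ has the same radical as $I$. The degrees of the $h_i$ are $\delta_1=d_m$ and $\delta_{i+1}=d_i$. Thus $N=\delta_1\cdots\delta_n$, and $\delta_i\geq\delta_{n+1}$ for $i\geq2$. The second term in the definition of $\nu_0$ is $D+\sum_{i=1}^{n+1}(\delta_i-1)$.

\smallskip
{\it Case 1: $h_1,\ldots,h_n$ are part of a system of parameters.} Let $E=D\delta_1\cdots\delta_{n-1}$, so that $E\delta_n=DN$. By Proposition \ref{prop:proper} it suffices to check that $E+\delta_n+\delta_{n+1}-2\leq\nu_0$. If $n=1$ or $E=1$, the left side equals $D+\sum_{i=1}^{n+1}(\delta_i-1)$. Otherwise $\delta_{n+1}\leq\delta_n$ and
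$$E\delta_n-(E+\delta_n+\delta_{n+1}-2)\geq(E-2)(\delta_n-1)\geq0.$$

\smallskip
{\it Case 2: $h_1,\ldots,h_n$ are not part of a system of parameters.} Write $Z_i=h_i\cdots h_1\cdot[R]$ and $\delta=\delta_{n+1}$. By Lemma \ref{lem:cycles}(a), $Z_n$ has a component of dimension at least two. So for some $i\leq n$, a component of $Z_{i-1}$ contains $h_i$. Here $i\geq2$, because $h_1$ is a non zerodivisor. Lemma \ref{lem:cycles}(b) now gives
\begin{equation}\label{eq:saving}
\deg Z_n\leq DN-(\delta_i-1)\leq DN-(\delta-1).
\end{equation}

Write $\deg Z_n=a+b$, where $a$ is the contribution of the components that contain $I$. Any other component $q$ is a minimal prime of $(h_1,\ldots,h_n)R$ of dimension one, and $h_{n+1}\notin q$. Since $k$ is algebraically closed, $q$ is generated by linear forms and $R/q$ is a polynomial ring in one variable. Hence
\begin{equation}\label{eq:point}
\m^r\subseteq q\,\m^{r-1}+h_{n+1}R\qquad\mbox{for all } r\geq\delta.
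\end{equation}
List these components with their multiplicities as $q_1,\ldots,q_b$. Applying (\ref{eq:point}) to each in turn, we obtain $\m^{b+\delta-1}\subseteq q_1\cdots q_b+h_{n+1}R$. On the other hand, Theorem \ref{th:product} gives $(\sqrt I)^aq_1\cdots q_b\subseteq(h_1,\ldots,h_n)R$. Therefore
$$(\sqrt I)^{a+b+\delta-1}\subseteq(\sqrt I)^a\,\m^{b+\delta-1}\subseteq H\subseteq I.$$
By (\ref{eq:saving}), $a+b+\delta-1\leq DN\leq\nu_0$.
\end{proof}

\begin{rema}\label{rem:sharp}
\em The exponent $\nu_0$ is optimal for all values of $n,D,d_1,\ldots,d_m$. This is known (see \cite{K1} and \cite{LMSZ}), and we recall the examples. Let $r=\min\{m,n\}$, and consider the domain
$$R=k[y_0,\ldots,y_{n+1}]/(y_ry_{n+1}^{D-1}-y_0^D).$$
Let $b_1,\ldots,b_r$ be the degrees $d_m,d_1,\ldots,d_{r-1}$. Take the forms
$$y_1^{b_1},\quad y_1y_{n+1}^{b_2-1}-y_2^{b_2},\quad\ldots,\quad y_{r-1}y_{n+1}^{b_r-1}-y_r^{b_r},$$
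and let any remaining $f_j$ be multiples of $f_m=y_1^{b_1}$. Then $y_0\in\sqrt I$. Setting $y_{n+1}=1$ turns $R/I$ into a polynomial ring over $k[y_0]/(y_0^{DN})$, so $y_0^{DN-1}\notin I$.

If $m>n$, we may instead take $f_1,\ldots,f_n,f_m$ to be powers of $y_1,\ldots,y_{n+1}$, and the other $f_j$ to be multiples of $f_m$. Then $R/I$ is an Artinian complete intersection. Its socle degree is one less than the second term in the definition of $\nu_0$.
\end{rema}

\section{Applications to affine varieties, ideals and sheaves.}

We give three consequences of Theorems \ref{th:product} and \ref{th:main}. The field $k$ is arbitrary, and zeros are taken over its algebraic closure.

\bigskip

{\it Application 1} (B\'ezout identities on a variety). The following is the affine form of Theorem \ref{th:main}.

\begin{coro}\label{cor:affine}
Let $V$ be an integral closed subscheme of an affine space over $k$, of dimension $n\geq1$ and degree $D$. Let $f_1,\ldots,f_m$ be polynomials of degrees $d_1\geq\cdots\geq d_m\geq1$, none of them identically zero on $V$. If a nonzero polynomial $g$ vanishes at their common zeros on $V$, then there are polynomials $g_i$ with
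$$g^{\nu_0}=\sum_{i=1}^mg_if_i\ \mbox{ on } V,\qquad\deg g_i+d_i\leq(1+\deg g)\,\nu_0.$$
If there are no common zeros, then $1=\sum g_if_i$ on $V$ with $\deg g_i+d_i\leq\nu_0$.
\end{coro}

\begin{proof}
Let $R$ be the coordinate ring of the projective closure of $V$, and let $I$ be generated by the homogenizations $f_i^h$. Then $y_0g^h\in\sqrt I$, so $(y_0g^h)^{\nu_0}\in I$ by Theorem \ref{th:main}. Set $y_0=1$. For the last assertion take $g=1$.
\end{proof}

When $m>n\geq2$ and $Dd_m\geq2$, the bound for the B\'ezout identity is $DN$, in place of the $2DN-1$ of \cite{J}. The first example of Remark \ref{rem:sharp} shows that it is attained.

\bigskip

{\it Application 2} (The algebraic B\'ezout theorem). For a proper ideal $I$ of $k[y_1,\ldots,y_n]$, let $I^h$ be its homogenization in $S=k[y_0,\ldots,y_n]$. The arithmetic degree of $I$ is $\adeg I=\deg[S/I^h]$. It is the usual degree when $I$ is unmixed.

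\begin{theo}\label{th:bezout}
Let $I_1,\ldots,I_m$ be proper ideals of $k[y_1,\ldots,y_n]$, and set $\Delta=\prod_i\adeg I_i$.
\begin{enumerate}
\item[$($a$)$] There are prime ideals $P_j\supseteq I_1+\cdots+I_m$ and natural numbers $a_j$ such that
$$\prod_jP_j^{a_j}\subseteq I_1+\cdots+I_m\qquad\mbox{and}\qquad\sum_ja_j\leq\Delta.$$
\item[$($b$)$] If the ideals have no common zero, there are $f_i\in I_i$ with $\sum f_i=1$ and $\deg f_i\leq\Delta$.
\end{enumerate}
\end{theo}

\begin{proof}
We claim that $J=I_1^h+\cdots+I_m^h$ contains a product of $\Delta$ homogeneous primes, not necessarily distinct, each of which contains $J$. Part (a) then follows by setting $y_0=1$ and discarding the primes that contain $y_0$. In the situation of (b), all the primes contain $y_0$. So $y_0^{\Delta}\in J$, and we again set $y_0=1$.

To prove the claim we reduce to the diagonal, as in \cite{K2}. If $[S/I_1^h]=\sum c_q[q]$, then Lemma \ref{lem:cycles}(d) gives
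$$\prod_q(q+I_2^h+\cdots+I_m^h)^{c_q}\subseteq J.$$
Each $q$ is the homogenization of a prime ideal, and $\adeg I_1=\sum c_q\,e(S/q)$. Hence we may assume that $I_1$ is prime, and likewise every $I_i$.

Let $R$ be the tensor product of the rings $S/I_i^h$ over $k[y_0]$. Each factor is free over $k[y_0]$, so $y_0$ is a non zerodivisor on $R$. Reducing modulo $y_0$ shows that $e(R)=\Delta$. The ring $R/(y_0-1)$ is a tensor product of affine domains over $k$, so it is unmixed, and hence so is $R$. Let $x_1,\ldots,x_s\in R_1$ be the differences between corresponding variables of the factors. Then $R/(x_1,\ldots,x_s)=S/J$. By Lemma \ref{lem:cycles}(b), the cycle $x_s\cdots x_1\cdot[R]$ has degree $\Delta$. The claim now follows from Theorem \ref{th:product}.
\end{proof}

\begin{rema}
\em The bound in (a) is optimal, as one sees from subvarieties that meet in $\Delta$ distinct rational points. It cannot be strengthened to $\sum a_j\deg P_j\leq\Delta$, by \cite[1.4]{K2}. Part (b) removes the factor $n+1$ from \cite[6.2]{K2}. However, (b) can also be derived from Jelonek's results \cite{J} by the same reduction, so the new statement here is (a).
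\end{rema}

{\it Application 3} (Ideal sheaves). Ein and Lazarsfeld \cite{EL} suggested the exponent $\deg_LX$ for an ideal sheaf generated by sections of an ample line bundle $L$ on a smooth projective variety $X$. This bound is known for varieties when $L$ is very ample \cite{J}, and for ample $L$ when $X$ is Cohen-Macaulay \cite[Corollary 1.4]{LMSZ}. Theorem \ref{th:product} adds the following case.

\begin{coro}\label{cor:sheaf}
Let $X$ be an equidimensional projective scheme over $k$ without embedded components, and let $L$ be ample and globally generated. If $\mathcal{J}$ is an ideal sheaf such that $\mathcal{J}\otimes L$ is globally generated, then $(\sqrt{\mathcal{J}})^{\deg_LX}\subseteq\mathcal{J}$.
\end{coro}

\begin{proof}
We may assume $k$ is algebraically closed. Cut the fundamental cycle of $X$ successively with sections that generate $\mathcal{J}\otimes L$, leaving a component unchanged if the section vanishes on it. No step increases the $L$-degree. So the resulting cycle $\sum c_V[V]$ satisfies $\sum c_V\deg_LV\leq\deg_LX$. At a closed point $\xi\in V(\mathcal{J})$ it localizes to the cycle of Theorem \ref{th:product}.

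It remains to check that $e(\mathcal{O}_{V,\xi})\leq\deg_LV$ when $\xi\in V$. The morphism defined by $L$ is finite. Hence there are $\dim V$ sections of $L$ that vanish at $\xi$ and have finitely many common zeros on $V$. Their intersection multiplicity at $\xi$ lies between $e(\mathcal{O}_{V,\xi})$ and $\deg_LV$.
\end{proof}

Our last example, a relative of \cite[1.4]{K2}, shows why the multiplicities $e(R/q)$ must appear in Theorem \ref{th:product}.

\medskip

{\it Example: a plane with two points identified.} Let $X$ be obtained from $\mathbb{P}^2_k$ by identifying two rational points $\xi_1$ and $\xi_2$. The local ring $R$ of the singular point is a domain. It consists of the rational functions that are regular at $\xi_1$ and $\xi_2$ and take the same value at both.

Let $x\in R$ be a local equation of the line through the two points. The image of this line is a nodal curve. Its prime ideal $q$ satisfies $x\cdot[R]=[q]$ and $e(R/q)=2$, so Theorem \ref{th:product} gives $q^2\subseteq xR$. On the other hand, let $\varphi$ be regular at both points with $\varphi(\xi_1)\neq\varphi(\xi_2)$. Then $x\varphi\in q$ but $x\varphi\notin xR$. Thus the exponent $2$ is needed.

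The bundle $\mathcal{O}(1)$ descends to an ample line bundle $L$ on $X$ with $\deg_LX=1$, and the line defines a section of $L$. So global generation of $L$ cannot be dropped from Corollary \ref{cor:sheaf}.

\end{document}
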